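\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\re}{\mathbb{R}}
\newcommand{\vc}[1]{{\mathbf{#1}}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{A proof of the Shepp--Olkin monotonicity conjecture \\ for R\'enyi and Tsallis entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
Count the heads shown by a number of independent coins, none of which is more likely to show heads than tails. Hillion and Johnson proved that the Shannon entropy of this count grows when any coin is made fairer, as Shepp and Olkin had predicted. They conjectured that the same is true of the $q$-R\'enyi and $q$-Tsallis entropies for all $0 \leq q \leq 2$, and showed that it is false for $q>2$. We prove their conjecture over its whole range, and find all the cases in which the entropy derivative vanishes. A variational argument reduces the problem to sums of powers of binomial coefficients with non-integer arguments. We find the signs of these sums by writing them as integrals of characteristic functions.
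\end{abstract}

\section{Introduction and notation}

Let $B_1, \ldots, B_n$ be independent Bernoulli random variables with parameters $\vc{p} = (p_1, \ldots, p_n)$, and let $f$ be the mass function of their sum. For $q > 0$, $q \neq 1$, the R\'enyi entropy \cite{renyi} and the Tsallis entropy \cite{tsallis} of the sum are
\begin{equation*}
H_{R,q}(\vc{p}) = \frac{1}{1-q} \log \sum_{k=0}^n f(k)^q, \qquad
H_{T,q}(\vc{p}) = \frac{1}{q-1} \left( 1 - \sum_{k=0}^n f(k)^q \right).
\end{equation*}
The remaining orders are defined by taking limits. At $q=1$ both expressions become the Shannon entropy, and at $q=0$ both are increasing functions of the size of the support.

Shepp and Olkin \cite{shepp} conjectured that the Shannon entropy is non-decreasing in each parameter on $[0,1/2]^n$. This is the main theorem of Hillion and Johnson \cite[Theorem 3.6]{HJmon}, who went on to propose the following generalization \cite[Conjecture 4.4]{HJmon}.

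\begin{conjecture}[Hillion--Johnson] \label{conj:main}
For every $0 \leq q \leq 2$, the entropies $H_{R,q}$ and $H_{T,q}$ are non-decreasing in each parameter on $[0,1/2]^n$.
\end{conjecture}

We prove this conjecture in Theorem \ref{thm:main}, which also shows that the monotonicity is strict for $q>0$ and identifies the points where the derivative is zero. The range of $q$ cannot be enlarged (see Example \ref{ex:sharp}).

To our knowledge, the conjecture was previously known only at the three orders $q=0,1,2$, all treated in \cite{HJmon}. For the other orders, \cite[Proposition 4.5]{HJmon} gives a sufficient condition in terms of weighted odd moments, but leaves that condition unverified. More is known about the companion question of joint concavity in $\vc{p}$. Hillion and Johnson settled the Shannon case in \cite{HJtransport, HJconc}, and Wang \cite{wang} recently showed that, among positive orders, R\'enyi and Tsallis entropies are jointly concave for all $n$ exactly when $q \leq 1$. Concavity does not determine the sign of the derivative on the face $p_n = 1/2$, which is the issue here, and we make no use of those theorems. Comparisons between the R\'enyi entropy and the variance of a Bernoulli sum can be found in \cite{MMR}.

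We begin with the reduction used in \cite{HJmon}. Since $H_{R,q}$ is a smooth increasing function of $H_{T,q}$, and both are symmetric in $\vc{p}$, we need only study $H_{T,q}$ as a function of $p_n$. Variables with $p_i=0$ may be deleted, so suppose that $0 < p_i \leq 1/2$ for all $i$. Write $g$ for the mass function of $B_1 + \cdots + B_{n-1}$, with $g(-1)=g(n)=0$. Then $f(k) = (1-p_n) g(k) + p_n g(k-1)$, which gives
\begin{align}
\frac{\partial H_{T,q}}{\partial p_n} & = \frac{q}{q-1} \sum_{k=0}^n \big( g(k) - g(k-1) \big) f(k)^{q-1} \qquad (q \neq 1), \label{eq:first} \\
\frac{\partial^2 H_{T,q}}{\partial p_n^2} & = - q \sum_{k=0}^n \big( g(k) - g(k-1) \big)^2 f(k)^{q-2}. \label{eq:second}
\end{align}
By \eqref{eq:second} the derivative \eqref{eq:first} is smallest at $p_n=1/2$, and our task is to find its sign there.

The only property of Bernoulli sums that we use is the concavity of their mixing coefficients, proved in \cite{HJmon} and recalled as Proposition \ref{prop:concave}. For $q=1$, Hillion and Johnson combine it with a repeated summation by parts, which relies on the sums being linear in the weights $g(k)$. We instead minimize a normalized form of the derivative over \emph{all} concave sequences of mixing coefficients, and show that an extremal sequence is affine apart from an initial block and its last step. The sum over the affine part is then evaluated by a contour integral. The restriction $q<2$ makes this integral converge, and also makes a certain L\'evy measure positive, which is what determines its sign.

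Section \ref{sec:mixing} sets up the extremal problem, Section \ref{sec:proof} solves it, and Section \ref{sec:other} discusses the scope of the result. The proofs of three technical lemmas are in the appendices.

\section{Tsallis entropy derivative and mixing coefficients} \label{sec:mixing}

Unless stated otherwise, we fix $q \in (0,1) \cup (1,2)$ from now on. In this section $g(0), \ldots, g(n-1)$ are arbitrary positive numbers, not necessarily summing to one, and $g(-1)=g(n)=0$. The coefficients $\alpha_k$ below come from \cite{HJtransport} and \cite[Definition 2.1]{HJmon}.

\begin{definition} \label{def:alpha}
For $0 \leq k \leq n$, put $F(k) = g(k-1)+g(k)$ and define the mixing coefficient $\alpha_k = g(k-1)/F(k)$. Further, put
\begin{equation} \label{eq:Jdef}
J = \frac{1}{1-q} \sum_{k=0}^n \big( g(k) - g(k-1) \big) F(k)^{q-1}.
\end{equation}
\end{definition}

Thus $\alpha_0=0$, $\alpha_n=1$ and
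\begin{equation} \label{eq:gF}
g(k) = (1-\alpha_k) F(k) = \alpha_{k+1} F(k+1), \qquad 0 \leq k \leq n-1.
\end{equation}
The quantity $J$ is homogeneous of degree $q$ in $g$. When $g$ is a mass function, \eqref{eq:first} reads
\begin{equation} \label{eq:derJ}
\left. \frac{\partial H_{T,q}}{\partial p_n} \right|_{p_n=1/2} = - q \, 2^{1-q} J,
\end{equation}
so we wish to show that $J \leq 0$. We call $\alpha$ \emph{concave} if its increments $\alpha_{k+1}-\alpha_k$ are non-increasing in $k=0, \ldots, n-1$.

\begin{proposition}[{\cite[Proposition 2.8]{HJmon}}] \label{prop:concave}
If $g$ is the mass function of $B_1 + \cdots + B_{n-1}$, where $0 < p_i \leq 1/2$ for all $i$, then $\alpha$ is concave.
\end{proposition}

We express $J$ and its gradient through the following functions.

\begin{definition}
For $0 \leq x \leq 1$, define
\begin{equation*}
\psi(x) = \frac{(1-x)^q - x^q - (1-2x)}{q-1}.
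\end{equation*}
For $x<1$ and $y>0$, define
\begin{equation*}
\eta(x) = \frac{(1-x)^{1-q}-1}{1-q} + \frac{2x}{q} (1-x)^{1-q}, \qquad D(x,y) = \eta(x) - \eta(1-y).
\end{equation*}
\end{definition}

\begin{remark} \label{rem:props} \mbox{ }
\begin{enumerate}
\item The function $\psi$ satisfies $\psi(1-x) = -\psi(x)$ and vanishes at $0$, $1/2$ and $1$. Since $\psi''(x) = q\big((1-x)^{q-2} - x^{q-2}\big)$, it is positive on $(0,1/2)$ and negative on $(1/2,1)$.
\item We have $\eta(0)=0$ and
\begin{equation} \label{eq:etader}
\eta'(x) = \frac{2-q}{q} \cdot \frac{1-2x}{(1-x)^q},
\end{equation}
so $\eta$ is strictly increasing on $[0,1/2]$.
\item The definitions give $D(1-y,1-x) = -D(x,y)$ and
\begin{equation} \label{eq:psieta}
\psi(x) = (1-x)^q \eta(x) - x^q \eta(1-x), \qquad 0<x<1.
\end{equation}
\end{enumerate}
\end{remark}

Up to normalization, the first identity below appears in the proof of \cite[Proposition 4.5]{HJmon}.

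\begin{proposition} \label{prop:identities}
Write $D_k = D(\alpha_k, \alpha_{k+1})$ for $0 \leq k \leq n-1$, and $N_k = \sum_{l=0}^{k-1} g(l)^q D_l$ for $0 \leq k \leq n$. Then
\begin{equation} \label{eq:Jpsi}
J = \sum_{k=1}^{n-1} F(k)^q \psi(\alpha_k),
\end{equation}
and for $0 \leq k \leq n-1$ we have
\begin{align}
g(k) \frac{\partial J}{\partial g(k)} & = q \, g(k)^q D_k, \label{eq:grad} \\
\sum_{l=1}^{k} F(l)^q \psi(\alpha_l) & = N_k + g(k)^q \eta(\alpha_k). \label{eq:partial}
\end{align}
\end{proposition}

\begin{proof}
By Definition \ref{def:alpha},
$$ (q-1) F(k)^q \psi(\alpha_k) = g(k)^q - g(k-1)^q - \big( g(k)-g(k-1) \big) F(k)^{q-1}. $$
On summing over $0 \leq k \leq n$ the first two terms telescope. As $\psi(0)=\psi(1)=0$, we obtain \eqref{eq:Jpsi}. Differentiating \eqref{eq:Jdef} gives
$$ \frac{\partial J}{\partial g(k)} = \left( \frac{q}{1-q} + 2 \alpha_k \right) F(k)^{q-1} - \left( \frac{q}{1-q} + 2(1-\alpha_{k+1}) \right) F(k+1)^{q-1}, $$
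which becomes \eqref{eq:grad} when $F(k)$ and $F(k+1)$ are eliminated using \eqref{eq:gF}. Finally, \eqref{eq:psieta} shows that $F(l)^q \psi(\alpha_l) = g(l)^q \eta(\alpha_l) - g(l-1)^q \eta(1-\alpha_l)$ for $1 \leq l \leq n-1$. Summing, and using $\eta(\alpha_0)=0$, gives \eqref{eq:partial}.
\end{proof}

\begin{example} \label{ex:binomial}
By \eqref{eq:gF}, we have $\alpha_k = k/n$ for all $k$ exactly when $g(k)$ is proportional to $\binom{n-1}{k}$. In that case $F(n-k)=F(k)$ and $\psi(\alpha_{n-k}) = -\psi(\alpha_k)$, so $J=0$.
\end{example}

\section{Proof of R\'enyi and Tsallis monotonicity conjecture} \label{sec:proof}

We will need to evaluate \eqref{eq:Jpsi} along a stretch where $\alpha$ is affine with slope $1/\nu$, for a number $\nu$ that need not be an integer. The weights there are given by the following functions.

\begin{definition} \label{def:b}
For real $\nu \geq 2$, put
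$$ b(a) = \frac{1}{\Gamma(a+1) \Gamma(\nu+1-a)}, \qquad \gamma(a) = \frac{1}{\nu \, \Gamma(a+1) \Gamma(\nu-a)}, \qquad \Phi(a) = b(a)^q \psi(a/\nu). $$
\end{definition}

They satisfy the following analogue of \eqref{eq:gF}:
\begin{equation} \label{eq:gammab}
\gamma(a) = \Big( 1 - \frac{a}{\nu} \Big) b(a) = \frac{a+1}{\nu} \, b(a+1).
\end{equation}

Our argument rests on three lemmas. The first, proved in Appendix \ref{sec:crossing}, limits the ways in which the gradient \eqref{eq:grad} can change sign.

\begin{lemma} \label{lem:crossing}
Suppose that $0 \leq x < y \leq 1/2$ and $D(x,y) \geq 0$, and write $h=y-x$.
\begin{enumerate}
\item[(i)] If $0 \leq x' < y' \leq y$, $y'-x' \leq h$ and $(x',y') \neq (x,y)$, then $D(x',y')>0$.
\item[(ii)] There exists $y_0$ with $y \leq y_0 < (1+h)/2$ and $D(y_0-h,y_0)=0$.
\end{enumerate}
\end{lemma}

The other two are proved in Appendix \ref{sec:sums}. They provide a symmetric indefinite sum of $\Phi$, and a lower bound for it.

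\begin{lemma} \label{lem:S}
For each $\nu \geq 2$ there is a function $S : (-1,\nu) \to \re$ such that
\begin{enumerate}
\item[(i)] $S(a) - S(a-1) = \Phi(a)$ for $0<a<\nu$;
\item[(ii)] $S(\nu-1-a) = S(a)$ for $-1<a<\nu$;
\item[(iii)] $S<0$ on $(-1,0)$, $S(0)=0$, and $S>0$ on $(0,\nu/2)$.
\end{enumerate}
\end{lemma}

\begin{lemma} \label{lem:lower}
The function $S$ constructed for Lemma \ref{lem:S} has the following further property. If $1 \leq a \leq \nu/2-1$ and $D\big(a/\nu, (a+1)/\nu\big) \geq 0$, then
$$ S(a) \geq \gamma(a)^q \eta(a/\nu). $$
\end{lemma}

With these in hand we can solve the extremal problem.

\begin{proposition} \label{prop:key}
Let $g(0), \ldots, g(n-1)$ be positive numbers with concave mixing coefficients. Then $J \leq 0$, with equality if and only if $\alpha_k = k/n$ for all $k$.
\end{proposition}

\begin{proof}
\emph{Step 1: existence of a maximizer.} Let $\mathcal{A}_n$ be the compact set of concave sequences $0 = \alpha_0 \leq \alpha_1 \leq \cdots \leq \alpha_n = 1$. Its elements satisfy $\alpha_k \geq k/n$. Given $\alpha \in \mathcal{A}_n$, put $g(k) = \prod_{i=1}^k (1-\alpha_i)/\alpha_i$ and $F(k)=g(k-1)+g(k)$, and define $J$ by \eqref{eq:Jpsi}. Then
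$$ \Lambda(\alpha) = \frac{J}{\max_k g(k)^q} $$
is continuous on $\mathcal{A}_n$, and is unchanged if $g$ is multiplied by a positive constant. By Example \ref{ex:binomial} its maximum is non-negative. We will prove the following claim, for every $n$:
\begin{quote}
If $\alpha$ maximizes $\Lambda$ on $\mathcal{A}_n$ and $\alpha_{n-1}<1$, then $\alpha_k = k/n$ for all $k$.
\end{quote}
To see that this suffices, take any maximizer $\alpha$ and let $n'$ be the first index with $\alpha_{n'}=1$. Appending ones embeds $\mathcal{A}_{n'}$ in $\mathcal{A}_n$ and preserves $\Lambda$. Hence $(\alpha_0, \ldots, \alpha_{n'})$ is a maximizer on $\mathcal{A}_{n'}$, and the claim shows that the maximum is zero. A positive sequence $g$ with concave $\alpha$ and $J=0$ therefore gives a maximizer with $\alpha_{n-1}<1$, and the claim also yields the case of equality.

So let $\alpha$ be as in the claim. All its increments are positive, and $J \geq 0$. The case $n=1$ is trivial. For $n=2$ we have $J = F(1)^q \psi(\alpha_1)$ with $1/2 \leq \alpha_1 < 1$, which forces $\alpha_1=1/2$. We therefore assume that $n \geq 3$.

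\medskip
\emph{Step 2: first order conditions.} Let $j$ be the largest index with $\alpha_j \leq 1/2$. Since $\alpha_{n-1} \geq 2/3$, we have $j \leq n-2$. The sequence $g$ attains its maximum at $j$. Normalize it so that $g(j)=1$; then $\Lambda=J$ under every perturbation of $\alpha$ that leaves $j$ unchanged.

With this normalization, a coefficient $\alpha_i$ with $1 \leq i \leq j$ enters $g$ only through a factor $\alpha_i/(1-\alpha_i)$ in each of $g(0), \ldots, g(i-1)$. For $j<i \leq n-1$ it enters only through a factor $(1-\alpha_i)/\alpha_i$ in each of $g(i), \ldots, g(n-1)$. Thus \eqref{eq:grad} gives
$$ \frac{\partial J}{\partial \alpha_i} = \frac{q M_i}{\alpha_i(1-\alpha_i)} \quad (1 \leq i \leq n-1), \qquad \text{where} \quad
M_i = \begin{cases} N_i, & 0 \leq i \leq j, \\ N_i - N_n, & j < i \leq n. \end{cases} $$

Call $k$ a \emph{corner} if $k \in \{0,n\}$ or if $\alpha_{k+1}-\alpha_k < \alpha_k - \alpha_{k-1}$. We have two conditions.
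\begin{enumerate}
\item[(a)] $M_k \geq 0$ at every corner $k$.
\item[(b)] Let $k$ and $l \geq k+2$ be corners, not necessarily consecutive, with either $l \leq j$ or $k>j$. Then $M_i \leq 0$ for some $k<i<l$.
\end{enumerate}
For (a), note that $M_0=M_n=0$, and that at any other corner we can lower $\alpha_k$ slightly without leaving $\mathcal{A}_n$ or changing $j$. For (b), raise all of $\alpha_{k+1}, \ldots, \alpha_{l-1}$ by a small $\epsilon>0$. This increases the increment just after $k$, decreases the increment just before $l$, and alters no other increment. Since $k$ and $l$ are corners, the sequence stays in $\mathcal{A}_n$. None of the raised coefficients equals $1/2$, so $j$ is unchanged. Hence $\sum_{k<i<l} \partial J/\partial \alpha_i \leq 0$, which gives (b).

\medskip
\emph{Step 3: location of the corners.} In the situation of (b), condition (a) shows that $N_i \leq N_k$ and $N_i \leq N_l$. By the definition of $N$, there are then indices $r,s$ such that
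\begin{equation} \label{eq:rs}
k \leq r < s < l \qquad \text{and} \qquad D_r \leq 0 \leq D_s.
\end{equation}

Suppose that there is a corner $k$ with $j<k \leq n-2$, and take $l=n$ in \eqref{eq:rs}. Put $(x,y) = (1-\alpha_{r+1}, 1-\alpha_r)$ and $(x',y') = (1-\alpha_{s+1}, 1-\alpha_s)$. Then $y'<y<1/2$ and $D(x,y) = -D_r \geq 0$, while $y'-x' \leq y-x$ by concavity. Lemma \ref{lem:crossing}(i) gives $-D_s = D(x',y')>0$, contradicting \eqref{eq:rs}.

Suppose next that $k<l \leq j$ are consecutive corners with $l \geq k+2$. Then in \eqref{eq:rs} we have $\alpha_{r+1}-\alpha_r = \alpha_{s+1}-\alpha_s$ and $\alpha_{r+1} < \alpha_{s+1} \leq 1/2$. As $D_s \geq 0$, Lemma \ref{lem:crossing}(i) gives $D_r>0$, which is again a contradiction.

It follows that the corners in $\{0, \ldots, n-2\}$ are exactly $0,1, \ldots, m$, for some $0 \leq m \leq j$. In particular $\alpha$ is affine on $\{m, \ldots, n-1\}$.

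\medskip
\emph{Step 4: summation over the affine part.} Put $h = \alpha_{n-1}-\alpha_{n-2}$, $\nu = 1/h$ and $a_k = \nu \alpha_k$. Concavity gives $(n-1)h \leq \alpha_{n-1}<1$, so $\nu>2$. For $m \leq k \leq n-2$ we have $a_{k+1}=a_k+1$, and \eqref{eq:gF} and \eqref{eq:gammab} give
$$ \frac{F(k+1)}{F(k)} = \frac{\nu-a_k}{a_k+1} = \frac{b(a_{k+1})}{b(a_k)}. $$
We may therefore rescale $g$ so that $F(k)=b(a_k)$ for $m \leq k \leq n-1$. This does not affect the signs of $J$ or of the $N_k$. Moreover $0<1-\alpha_{n-1} \leq h$, that is, $\nu-1-a_{n-1} \in (-1,0]$. By Lemma \ref{lem:S}(ii) and (iii),
\begin{equation} \label{eq:right}
S(a_{n-1}) \leq 0, \quad \text{with equality only if } 1-\alpha_{n-1}=h.
\end{equation}

Suppose that $m \geq 2$. Then $m-2$, $m-1$ and $m$ are all corners, and (a) and (b) give $N_{m-1} = 0 \leq N_m$. Hence $D(\alpha_{m-1},\alpha_m) \geq 0$. Put $a = a_m-1$. Since $m$ is a corner,
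$$ h \leq \alpha_{m-1} < \alpha_m - h = \frac{a}{\nu}, \qquad \frac{a+1}{\nu} = \alpha_m \leq \frac12. $$
Lemma \ref{lem:crossing}(i) now gives $D\big(a/\nu,(a+1)/\nu\big)>0$, so Lemma \ref{lem:lower} applies. Also $g(m-1) = \alpha_m F(m) = \gamma(a)$ by \eqref{eq:gammab}. Using \eqref{eq:partial} and the strict monotonicity of $\eta$, we find
$$ \sum_{k=1}^{m-1} F(k)^q \psi(\alpha_k) = \gamma(a)^q \eta(\alpha_{m-1}) < \gamma(a)^q \eta(a/\nu) \leq S(a). $$
By Lemma \ref{lem:S}(i), the remaining terms of \eqref{eq:Jpsi} add up to $\sum_{k=m}^{n-1} \Phi(a_k) = S(a_{n-1}) - S(a)$. Thus $J < S(a_{n-1}) \leq 0$, contradicting $J \geq 0$.

Therefore $m \leq 1$, and the whole of \eqref{eq:Jpsi} telescopes:
$$ 0 \leq J = S(a_{n-1}) - S(a_1-1). $$
If $m=1$ then $1<a_1 \leq \nu/2$, so $S(a_1-1)>0$, which is incompatible with \eqref{eq:right}. Hence $m=0$ and $a_1=1$, and equality must hold in \eqref{eq:right}. All the increments of $\alpha$ are then equal to $h$, which proves the claim.
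\end{proof}

Conjecture \ref{conj:main} is immediate for $q=0$, because the support cannot shrink as the parameters increase within $[0,1/2]$. Our main theorem covers every other case.

\begin{theorem} \label{thm:main}
Let $0<q \leq 2$. Then $H_{R,q}$ and $H_{T,q}$ are strictly increasing in each parameter on $[0,1/2]^n$. More precisely, if $\vc{p} \in [0,1/2]^n$ with $p_n>0$, and $g$ is the mass function of $B_1+\cdots+B_{n-1}$, then
\begin{equation} \label{eq:quant}
\frac{\partial H_{T,q}}{\partial p_n}(\vc{p}) \geq q \left( \frac12 - p_n \right) \sum_{k=0}^n \big( g(k)-g(k-1) \big)^2.
\end{equation}
For $0<q<2$, this derivative is zero if and only if $p_n=1/2$ and every other $p_i$ is $0$ or $1/2$.
\end{theorem}

\begin{proof}
Delete the variables with $p_i=0$, and first take $p_n=1/2$. For $q \in (0,1) \cup (1,2)$, equation \eqref{eq:derJ} and Propositions \ref{prop:concave} and \ref{prop:key} show that the derivative is non-negative, and is zero exactly when $g$ is Binomial$(n-1,1/2)$. Comparing means, this happens exactly when all $p_i=1/2$. For $q=1$ the same two conclusions are the content of \cite[Theorem 3.6]{HJmon}. For $q=2$ the sum \eqref{eq:first} telescopes to zero.

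Since $q \leq 2$, we have $f(k)^{q-2} \geq 1$ in \eqref{eq:second}. Integrating \eqref{eq:second} from $p_n$ to $1/2$ gives \eqref{eq:quant}, whose right side is positive when $p_n<1/2$. Continuity of the entropy extends the strict monotonicity to $p_n=0$.
\end{proof}

\section{Other orders and other distributions} \label{sec:other}

The failure of monotonicity for $q>2$ is due to Hillion and Johnson \cite[Example 4.3]{HJmon}. In our notation it can be seen as follows.

\begin{example} \label{ex:sharp}
Take $n=2$, $0<p_1<1/2$ and $p_2=1/2$. The identities \eqref{eq:derJ} and \eqref{eq:Jpsi} remain valid for $q>2$, and show that the derivative in $p_2$ is $-q2^{1-q} \psi(1-p_1)$. For such $q$ the function $\psi$ is strictly concave on $[1/2,1]$ and vanishes at both ends, so the derivative is negative. Adding variables with parameter zero gives an example for each $n \geq 2$.
\end{example}

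Thus for every $n \geq 2$, the set of real $q \geq 0$ for which these entropies are non-decreasing on $[0,1/2]^n$ is exactly $[0,2]$. The hypothesis on $g$, on the other hand, can be relaxed.

\begin{proposition}
Let $X$ have a positive mass function $g$ on $\{0, \ldots, n-1\}$ with concave mixing coefficients, and let $B$ be an independent Bernoulli$(p)$ variable. For $0<q \leq 2$, the $q$-R\'enyi and $q$-Tsallis entropies of $X+B$ are strictly increasing in $p \in [0,1/2]$.
\end{proposition}

\begin{proof}
For $q \neq 1$, the proof of \eqref{eq:quant} used only the concavity of $\alpha$. Letting $q \to 1$ gives \eqref{eq:quant} for $q=1$ as well.
\end{proof}

For instance, $g=(8,12,3)/23$ has $\alpha = (0,2/5,4/5,1)$, which is concave. It is not covered by Theorem \ref{thm:main}, since $\sum_k (-1)^k g(k)<0$, whereas for a Bernoulli sum this alternating sum equals $\prod_i (1-2p_i)$.

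\appendix

\section{Proof of Lemma \ref{lem:crossing}} \label{sec:crossing}

\begin{proof}
For any $0<h \leq 1/2$, consider $d_h(u) = D(u-h,u)$ on the interval $h \leq u \leq (1+h)/2$. It vanishes at the right endpoint, and by \eqref{eq:etader}
$$ d_h'(u) = \frac{2-q}{q} \left( \frac{1-2u+2h}{(1-u+h)^q} - \frac{1-2u}{u^q} \right). $$
This is positive for $u \geq 1/2$. For $u<1/2$ it has the sign of
$$ \left( 1 + \frac{2h}{1-2u} \right) \left( \frac{u}{1-u+h} \right)^q - 1, $$
which is strictly increasing in $u$. So there is $u_* \in [h,1/2]$ such that $d_h$ is strictly decreasing on $[h,u_*]$ and strictly increasing on $[u_*,(1+h)/2]$. In particular $d_h<0$ on $[u_*,(1+h)/2)$. Consequently, for $h \leq y \leq 1/2$,
\begin{equation} \label{eq:cross}
d_h(y) \geq 0 \quad \Longrightarrow \quad y<u_* \ \text{ and } \ d_h(y')>0 \text{ for all } h \leq y' < y.
\end{equation}

Part (ii) follows from the intermediate value theorem on $[y,u_*]$. For part (i), put $h'=y'-x' \leq h$. As $\eta$ is strictly increasing on $[0,1/2]$, we have $d_{h'}(y) \geq d_h(y) \geq 0$, and the first inequality is strict if $h'<h$. This settles the case $y'=y$. If $y'<y$, apply \eqref{eq:cross} with $h'$ in place of $h$.
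\end{proof}

\section{Proof of summation lemmas} \label{sec:sums}

We construct $S$ by the classical contour integral solution of a difference equation, as in N\"orlund \cite{norlund}. To find its sign we use another classical fact, that the logarithm of a gamma random variable is infinitely divisible. Positivity of Mellin--Barnes integrals has been deduced from such properties of gamma ratios before; see for example Karp and Prilepkina \cite{karp}.

We write
$$ I_c[U] = \frac{1}{2\pi \ii} \int_{c-\ii\infty}^{c+\ii\infty} U(z) \, dz = \frac{1}{2\pi} \int_{\re} U(c+\ii y) \, dy. $$
Powers of complex numbers take their principal values, except that $\Gamma(z)^q$ means $\exp(q \log \Gamma(z))$, where $\log \Gamma$ is holomorphic on $\Real z>0$ and real on the positive axis.

Let $\mathcal{P}_c$ be the class of functions $U$ for which $y \mapsto U(c+\ii y)$ is a positive multiple of the characteristic function of a probability measure on $\re$. This class is closed under products.

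\begin{lemma} \label{lem:positive} \mbox{ }
\begin{enumerate}
\item[(i)] If $c<u \leq v$, then $(v-z)/(u-z) \in \mathcal{P}_c$. If $-u<c<v$, then $1/\big((u+z)(v-z)\big) \in \mathcal{P}_c$.
\item[(ii)] Let $\sigma \in \{1,-1\}$, and suppose that $-\sigma c < u_1 \leq v$ and $-\sigma c < u_2 \leq v$. Then
$$ \frac{\Gamma(u_1+\sigma z) \Gamma(u_2+\sigma z)}{\Gamma(v+\sigma z)^q} \in \mathcal{P}_c. $$
\item[(iii)] Let $\nu>0$ and $0<c<L$, and let $w \geq 0$ satisfy $0<\int_0^\infty w(t)(1+t)^{-2} dt<\infty$. If $U \in \mathcal{P}_c$ is integrable on the line $\Real z=c$, then
$$ I_c \left[ U(z) \int_0^\infty \frac{w(t) \, dt}{(\nu t+z)(\nu t+L-z)} \right] > 0. $$
\end{enumerate}
\end{lemma}

\begin{proof}
For $r>0$, the functions $r/(r \mp \ii y)$ are the characteristic functions of an exponential variable and of its negative. Together with $(v-z)/(u-z) = 1+(v-u)/(u-z)$, this gives (i).

For (ii), integrate the formula $(\log \Gamma)''(z) = \int_0^\infty t e^{-zt} (1-e^{-t})^{-1} dt$ twice. For $r>0$ this gives
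$$ \log \Gamma(r+\ii y) - \log \Gamma(r) = \ii y \frac{\Gamma'(r)}{\Gamma(r)} + \int_0^\infty \big( e^{-\ii yt} - 1 + \ii yt \big) \frac{e^{-rt}}{t(1-e^{-t})} \, dt. $$
So the logarithm of the ratio in (ii), as a function of $-\sigma y$, is a real constant plus a L\'evy--Khintchine exponent with density
$$ \frac{e^{-\sigma ct} \big( e^{-u_1t} + e^{-u_2t} - q e^{-vt} \big)}{t(1-e^{-t})}, \qquad t>0. $$
This density has a finite second moment, and it is positive because $u_1,u_2 \leq v$ and $q<2$. This proves (ii).

In (iii), we have $|(\nu t+z)(\nu t+L-z)| \geq (\nu t+c)(\nu t+L-c)$ on the line, so by Fubini's theorem it is enough to consider a fixed $t$. The function $1/\big((\nu t+z)(\nu t+L-z)\big)$ is the Fourier transform of a multiple of a two-sided exponential density, which is bounded, continuous and everywhere positive. These three properties survive convolution with the measure corresponding to $U$. By Fourier inversion, $I_c$ of the product is the value of that convolution at the origin.
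\end{proof}

We also use the standard representation
\begin{equation} \label{eq:power}
\frac{x^s-1}{s} = \frac{\sin \pi s}{\pi s} \int_0^\infty t^s \left( \frac{1}{1+t} - \frac{1}{x+t} \right) dt, \qquad 0<|s|<1, \quad \Real x>0.
\end{equation}
For both $s=q-1$ and $s=1-q$, the constant in front is $\kappa = \sin(\pi(q-1))/(\pi(q-1))>0$.

\begin{proof}[Proof of Lemma \ref{lem:S}]
The function $\Phi$ extends holomorphically to the strip $0<\Real z<\nu$, where $\Phi(\nu-z) = -\Phi(z)$. By Stirling's formula, $\Phi(c+\ii y) = O(|y|^C e^{\pi q|y|})$ as $|y| \to \infty$, for some $C$ and uniformly on closed substrips. All the trigonometric kernels below are $O(e^{-2\pi|y|})$. Since $q<2$, the integrals converge absolutely and the contour shifts are justified.

For $-1<a<\nu$, define
$$ s(a) = I_c \left[ \frac{\pi^2 \Phi(z)}{\sin^2 \pi(z-a)} \right], \qquad S(a) = \int_0^a s(u) \, du, $$
where $c$ is any point of $(a,a+1) \cap (0,\nu)$. By Cauchy's theorem the choice of $c$ does not matter. The function $s$ is continuous, and it is real by conjugate symmetry. The substitution $z \mapsto \nu-z$ gives $s(\nu-1-a) = -s(a)$, and (ii) follows.

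Suppose that $0<c<\nu$ and $u,v \in (c-1,c)$. Integrating the kernel in $a$ gives
\begin{equation} \label{eq:Sdiff}
S(v)-S(u) = I_c \Big[ \pi \Phi(z) \big( \cot \pi(z-v) - \cot \pi(z-u) \big) \Big].
\end{equation}
For $0<a<\nu$ and small $\epsilon>0$, apply this with $(u,v,c) = (a-\frac12, a, a+\epsilon)$ and with $(u,v,c) = (a-1, a-\frac12, a-\epsilon)$. Adding the results and using the periodicity of the cotangent, we get
$$ S(a)-S(a-1) = (I_{a+\epsilon} - I_{a-\epsilon}) \Big[ \pi \Phi(z) \big( \cot \pi(z-a) - \cot \pi(z-a+\tfrac12) \big) \Big] = \Phi(a) $$
by the residue theorem. This is (i).

For (iii), let $0<|\theta|<1$ and $\max(0,\theta)<c<\min(1,1+\theta)$. Since $S(0)=0$, equation \eqref{eq:Sdiff} gives $S(\theta) = I_c[\Phi K_\theta]$, where by the reflection formula
\begin{align}
K_\theta(z) & = \pi \cot \pi(z-\theta) - \pi \cot \pi z \notag \\
& = \frac{\sin \pi\theta}{\pi} \, \Gamma(z) \Gamma(1-z) \Gamma(z-\theta) \Gamma(1+\theta-z). \label{eq:K}
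\end{align}
Next, \eqref{eq:power} with $s=q-1$ gives
$$ \frac{x^q-x}{q-1} = -\kappa \, x(1-x) \int_0^\infty \frac{t^{q-1} \, dt}{(1+t)(t+x)}. $$
Subtracting this from the same identity at $1-x$, we obtain
$$ \psi(x) = \kappa \, x(1-x)(1-2x) \int_0^\infty \frac{t^{q-1} \, dt}{(1+t)(t+x)(t+1-x)}, \qquad 0<\Real x<1. $$
Taking $x=z/\nu$ and using \eqref{eq:K}, we see that $\Phi K_\theta$ is a positive constant times
$$ \sin (\pi\theta) \, U(z) \int_0^\infty \frac{t^{q-1} (1+t)^{-1} \, dt}{(\nu t+z)(\nu t+\nu-z)}, $$
where
$$ U(z) = \frac{\Gamma(1+z) \Gamma(z-\theta)}{\Gamma(1+z)^q} \cdot \frac{\Gamma(2-z) \Gamma(2+\theta-z)}{\Gamma(\nu+1-z)^q} \cdot \frac{\nu/2-z}{1-z} \cdot \frac{\nu-z}{1+\theta-z}. $$
As $\nu \geq 2$ and $|\theta|<1$, Lemma \ref{lem:positive}(i) and (ii) place each of these four factors in $\mathcal{P}_c$. By Stirling's formula $U$ decays exponentially on the line $\Real z = c$. Lemma \ref{lem:positive}(iii) therefore shows that $S(\theta)$ has the sign of $\sin \pi\theta$. That is, $S<0$ on $(-1,0)$ and $S>0$ on $(0,1)$. Finally $\Phi>0$ on $(0,\nu/2)$, so (i) extends the positivity of $S$ to all of $(0,\nu/2)$.
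\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Put $h=1/\nu$ and $V(z) = \gamma(z)^q \eta(z/\nu)$. We must show that $S(a) \geq V(a)$. The function $V$ is holomorphic on $-1<\Real z<\nu$, obeys the same type of growth bound as $\Phi$, and has $V(0)=0$. By \eqref{eq:psieta}, \eqref{eq:gammab} and analytic continuation,
$$ \rho(z) := \Phi(z) - V(z) + V(z-1) = \gamma(z-1)^q \, D\Big( \frac{z-1}{\nu}, \frac{z}{\nu} \Big), \qquad 0<\Real z<\nu. $$
Write $a=\theta+r$, with $0 \leq \theta<1$ and $r$ an integer. By Lemma \ref{lem:S}(i),
$$ S(a)-V(a) = S(\theta)-V(\theta) + \sum_{l=1}^r \rho(\theta+l). $$
Each $\rho(\theta+l)$ is positive by Lemma \ref{lem:crossing}(i). It remains to prove that $S(\theta) \geq V(\theta)$. Both sides vanish when $\theta=0$, so assume that $\theta>0$ and fix $c \in (\theta,1)$.

The kernel $K_\theta$ has period one. Its poles between the lines $\Real z=c-1$ and $\Real z=c$ are $\theta$ and $0$, with residues $1$ and $-1$. Hence
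$$ I_c\big[ (V(z)-V(z-1)) K_\theta(z) \big] = (I_c - I_{c-1})[VK_\theta] = V(\theta), $$
and so
\begin{equation} \label{eq:SV}
S(\theta)-V(\theta) = I_c[\rho K_\theta].
\end{equation}

We now factorize $\rho$. The definition of $\eta$ can be rewritten as
$$ q \, \eta(1-Y) = \big( 2-q+2(q-1)Y \big) \frac{Y^{1-q}-1}{1-q} + 2(1-Y). $$
Insert \eqref{eq:power} with $s=1-q$, and subtract the result from the same identity at $1+h-Y$. With the notation
$$ \lambda(t) = 2-q+2(1-q)t, \qquad Q_t(Y) = (t+Y)(t+1+h-Y), $$
we obtain, for $0<\Real Y<1+h$,
\begin{equation} \label{eq:Drep}
q \, D(Y-h,Y) = (1+h-2Y) \left\{ -2 + \kappa \int_0^\infty t^{1-q} \left( \frac{2(q-1)}{1+t} + \frac{\lambda(t)}{Q_t(Y)} \right) dt \right\}.
\end{equation}
By Lemma \ref{lem:crossing}(ii), the expression in braces vanishes at some point $y_0$ satisfying $(a+1)/\nu \leq y_0<(1+h)/2$. We subtract its value there, and use the identity $Q_t(y_0)-Q_t(Y) = (y_0-Y)(1+h-y_0-Y)$. This gives
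\begin{equation} \label{eq:Dfactor}
q \, D(Y-h,Y) = \kappa \, (y_0-Y)(1+h-2Y)(1+h-y_0-Y) \int_0^\infty \frac{w(t)}{Q_t(Y)} \, dt,
\end{equation}
where $w(t) = t^{1-q} \lambda(t)/Q_t(y_0)$. Note that $w(t)$ is $O(t^{1-q})$ at zero and $O(t^{-q})$ at infinity.

Take $Y=z/\nu$, so that $\nu^2 Q_t(z/\nu) = (\nu t+z)(\nu t+\nu+1-z)$. The three linear factors in \eqref{eq:Dfactor} vanish at
$$ z_0 = \nu y_0, \qquad z_1 = \frac{\nu+1}{2}, \qquad z_2 = \nu+1-z_0, $$
and $2 \leq a+1 \leq z_0<z_1<z_2$. By \eqref{eq:K} and \eqref{eq:Dfactor}, $\rho K_\theta$ is a positive constant times $W(z) \int_0^\infty w(t) Q_t(z/\nu)^{-1} dt$, where
$$ W(z) = \frac{\Gamma(z) \Gamma(z-\theta)}{\Gamma(z)^q} \cdot \frac{\Gamma(3-z) \Gamma(2+\theta-z)}{\Gamma(\nu+1-z)^q} \cdot \frac{z_0-z}{1-z} \cdot \frac{z_1-z}{1+\theta-z} \cdot \frac{z_2-z}{2-z}. $$
All five factors lie in $\mathcal{P}_c$ by Lemma \ref{lem:positive}(i) and (ii), and $W$ decays exponentially on the line $\Real z=c$.

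If $0<q<1$ then $w>0$, and Lemma \ref{lem:positive}(iii) with $L=\nu+1$ shows that \eqref{eq:SV} is positive.

If $1<q<2$ then $w(t)$ has the sign of $\tau-t$, where $\tau = (2-q)/(2(q-1))>0$. In this range $w$ is integrable, and
$$ \kappa \int_0^\infty \frac{2(q-1) t^{1-q}}{1+t} \, dt = \frac{2\pi \kappa (q-1)}{\sin \pi(q-1)} = 2. $$
So the vanishing of the braces in \eqref{eq:Drep} at $y_0$ says precisely that $\int_0^\infty w(t) \, dt=0$. Since $Q_\tau(Y)-Q_t(Y) = (\tau-t)(\tau+t+1+h)$, it follows that
$$ \int_0^\infty \frac{w(t)}{Q_t(Y)} \, dt = \int_0^\infty w(t) \left( \frac{1}{Q_t(Y)} - \frac{1}{Q_\tau(Y)} \right) dt = \frac{1}{Q_\tau(Y)} \int_0^\infty \frac{\widetilde{w}(t)}{Q_t(Y)} \, dt, $$
where $\widetilde{w}(t) = w(t)(\tau-t)(\tau+t+1+h)$. This function is positive for $t \neq \tau$. Also $\widetilde{w}(t)(1+t)^{-2}$ is integrable, being $O(t^{1-q})$ at zero and $O(t^{-q})$ at infinity. By Lemma \ref{lem:positive}(i) we have $W(z)/Q_\tau(z/\nu) \in \mathcal{P}_c$. Applying Lemma \ref{lem:positive}(iii) to this function, with weight $\widetilde{w}$, shows that \eqref{eq:SV} is positive in this case too.
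\end{proof}

\end{document}
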